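\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}[1]{\textup{(A${}_{#1}$)}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}{\lfloor n/2\rfloor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Spacetimes with linear boost isotropies:\\ optimal criteria in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of derivatives of the Riemann tensor whose local boost invariance (LBI) forces local boost symmetry (LBS) is determined for Lorentzian manifolds of every dimension $n\geq4$. It is $n-2$ in general and $n-3$ if the Weyl tensor is nonzero, and examples show that neither number can be lowered. In particular, the third derivative appearing in MacCallum's four-dimensional criterion is never needed. For Einstein spacetimes the number is shown to lie between $\fl-3$ and $\fl-1$, so that even in vacuum there is no bound independent of the dimension.
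\end{abstract}

\section{Introduction}

An isometry fixing a point preserves the curvature and all its covariant derivatives there. \citet{Ell67} studied the converse, in which invariance of finitely many derivatives is used to deduce the existence of isometries. This paper treats that problem for boosts. `Spacetime' will mean a smooth Lorentzian manifold of dimension $n\geq4$. For boosts, Ellis's hypothesis takes the following form.
\begin{quote}
\A{m} At every point $P$ of an open set $U$, the tensors $R,\nabla R,\dots,\nabla^mR$ are all invariant under some one-parameter group of boosts of $T_P$.
\end{quote}
This is local boost invariance (LBI) to order $m$. Equivalently, these tensors are of alignment type D in a common frame. The conclusion sought is local boost symmetry:
\begin{quote}
(LBS) Every point of $U$ has a neighbourhood $W$ such that, for each $Q\in W$, some Killing vector on $W$ vanishes at $Q$ and generates boosts of $T_Q$.
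\end{quote}
Clearly LBS implies \A{m} for all $m$. As is usual in the Cartan--Karlhede procedure \citep[Chapter 9]{SKMHH}, when \A{m} is assumed it is understood that $U$ is connected and that the invariance groups at orders $0,\dots,m$ have constant dimension. If this is dropped, the conclusions hold on the open dense set where those dimensions are locally constant. No continuity of the boosts, and no constancy of the number of independent invariants, is assumed.

For $n=4$, \citet{Mac21b} proved that \A{1} implies LBS except in conformally flat spacetimes of Segre type [1(11,1)] whose distinguished eigenvector is not geodesic. For those he used \A{3}. The parallel result for rotations is in \citet{Mac21a}. Earlier, \citet{CahDef68} had worked with \A{2}. Their abstract asserts its sufficiency without restricting the Petrov type, whereas MacCallum credits them with the type D case and finds a third derivative necessary in his treatment of the exceptional case.

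In higher dimensions, spacetimes which are boost invariant to all orders are said to be of type D$^k$. They are degenerate Kundt spacetimes with at least three Killing vectors \citep{CHPP09,CHP10}, and their metrics were studied by \citet{MCWH19}. Corollary 5.1 of the last paper, which is derived within a class of Kundt metrics, obtains type D$^k$ from the type D property of $R$ and $\nabla R$. The number of derivatives required when no Kundt structure is given does not seem to have been found.

That number is obtained here, with the results listed in Table \ref{tab}. The controlling quantity is the dimension $d$ of the space spanned by the planes of all the boosts that preserve $R$. For $n=4$ the results replace \A{3} by \A{2}, in agreement with the assertion of Cahen and Defrise. For Einstein spacetimes the optimal order is found only up to an additive constant of at most 2.

\begin{table}[ht]
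\centering
\caption{Orders $m$ for which \A{m} does, and does not, imply LBS.}
\label{tab}
\vspace{1ex}
\begin{tabular}{lll}
\hline\hline
Class of spacetimes & Sufficient & Not sufficient\\
\hline
Given $d$, $2\leq d\leq n-1$ & $d-1$ & $d-2$\\
All & $n-2$ & $n-3$\\
Nonzero Weyl tensor & $n-3$ & $n-4$\\
Einstein, or vacuum & $\fl-1$ & $\fl-4$ \ ($n\geq8$)\\
\hline\hline
\end{tabular}
\end{table}

The general criterion is proved in Section \ref{sec:gen}. Section \ref{sec:cf} treats the conformally flat case and gives the examples showing optimality, and Section \ref{sec:ein} treats Einstein spacetimes. Propagating boost weight conditions by the Ricci and Bianchi identities is a method used for Kundt metrics by \citet{CHPP09,CHP10}. The Killing vectors are constructed with the connection of \citet{Kos55}, in the manner of \citet{Nom60}.

The signature is $(-+\dots+)$, and vectors and covectors are identified. The conventions are
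\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad (x\wedge y)z=g(y,z)x-g(x,z)y.
\]
The action of $F\in\so(T_P)$ on a tensor $S$ is written $F\cdot S$. The collection $(R,\nabla R,\dots,\nabla^jR)$ is denoted by $\cR_j$, and its annihilator in $\so(T_P)$ by $\h_j$. A boost is identified with its generator $B$, normalized so that $Bk=k$ and $Bl=-l$ for null vectors $k,l$ with $g(k,l)=-1$. It vanishes on the orthogonal complement of the plane $\Pi=\langle k,l\rangle$. A tensor has \emph{weight} $b$ if $B\cdot S=bS$. Weights add under tensor products and are unchanged by contractions.

\section{Spacetimes with local boost invariance}
\label{sec:gen}

\subsection{The invariance algebras}

The following algebraic fact is essentially known \citep[cf.][proof of Theorem II.9]{CHP10}.

\begin{lemma}\label{lem:alg}
If $\h_j$ contains a boost, there is a unique Lorentzian subspace $V_j$, of dimension $d_j\geq2$, such that $\h_j=\so(V_j)\oplus\mathfrak k_j$ with $\mathfrak k_j\subset\so(V_j^\perp)$.
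\end{lemma}

\begin{proof}
A boost $B\in\h_j$ splits $\h_j$ into parts of weights $1,0,-1$. These lie respectively in $k\wedge\Pi^\perp$, $\mathbb RB\oplus\so(\Pi^\perp)$ and $l\wedge\Pi^\perp$. For nonzero $x\in\Pi^\perp$, the elements $k\wedge x$, $B$, $l\wedge x$ span a copy of $\mathfrak{sl}_2$. In a finite-dimensional representation of $\mathfrak{sl}_2$, a vector of weight zero is killed by the raising operator if and only if it is killed by the lowering operator. So the parts of weights $\pm1$ are $k\wedge Y$ and $l\wedge Y$ for the same subspace $Y\subset\Pi^\perp$. With $B$ they generate $\so(V_j)$, where $V_j=\Pi\oplus Y$.

The part of weight zero normalizes $k\wedge Y$ and so preserves $V_j$, which gives the splitting. Uniqueness holds because $V_j$ is the span of the eigenvectors of elements of $\h_j$ with nonzero real eigenvalues.
\end{proof}

Thus \A{m} gives a chain $V_0\supset V_1\supset\dots\supset V_m$, and $d=d_0$.

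These spaces form smooth bundles over $U$. Indeed $\h_j$ is smooth, being the kernel of a bundle map of constant rank. The form $\tr(FF')$ on $\h_j$ is nondegenerate with exactly $d_j-1$ positive directions, so $d_j$ is constant. At $P$, choose boosts in $\h_j$ whose eigenvectors of eigenvalue 1 form a basis of $V_j$, and extend them to smooth sections of $\h_j$. Those eigenvalues are simple, so the eigenvectors extend smoothly, with real nonzero eigenvalues. They give a local frame for $V_j$.

For a smooth Lorentzian subbundle $V$ with orthogonal projector $\mathsf p$, define
\[
\Gamma_X=[\nabla_X\mathsf p,\mathsf p]\in V\wedge V^\perp,\qquad D=\nabla-\Gamma .
\]
Then $D$ is a metric connection and $D\mathsf p=0$. Hence $D_X$ takes $\so(V)$-invariant tensor fields to $\so(V)$-invariant tensor fields, for every vector field $X$. For any tensor field $S$,
\begin{equation}\label{split}
\nabla_XS=\Gamma_X\cdot S+D_XS .
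\end{equation}

\subsection{The higher derivatives and Bianchi identities}

The central point is that the chain $V_j$ cannot pause and then decrease again. In an Einstein spacetime it also stops after any decrease by a single dimension.

\begin{lemma}\label{lem:stop}
Let $j\geq1$. Suppose that $\h_j$ contains a boost at each point and that $V_j$ is smooth. Suppose also that either
\begin{enumerate}
\item[\textup{(a)}] $d_{j-1}=d_j$, or
\item[\textup{(b)}] $d_{j-1}=d_j+1$ and the spacetime is Einstein.
\end{enumerate}
Then $\so(V_j)$ annihilates all derivatives of the curvature, so $V_i=V_j$ for all $i\geq j$.
\end{lemma}

\begin{proof}
It is enough to show that $\so(V_j)$ annihilates $\nabla^{j+1}R$, since (a) then applies at the next order. Put $V=V_j$. Fix a point and a boost $B\in\so(V)$, and let $Z_b$ be the part of $\nabla^{j+1}R$ of weight $b$. Boosts generate $\so(V)$, and $-B$ is also a boost, so one need only show that $Z_b=0$ for $b>0$.

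By the Ricci identity, interchanging two adjacent derivative indices in $\nabla^{j+1}R$ changes it by contractions of products of members of $\cR_{j-1}$. These have weight zero. So for $b>0$, $Z_b$ is symmetric in its derivative indices, and is determined by the homogeneous polynomial
\[
\zeta(x)=Z_b(x,\dots,x),\qquad x\in T_P,
\]
of degree $j+1$, whose values are algebraic curvature tensors. The differentiated Bianchi identity gives
\begin{equation}\label{linB}
\partial_{[\lambda}\zeta_{\mu\nu]\rho\sigma}=0 .
\end{equation}
In the Einstein case $\zeta$ is tracefree. Contracting \eqref{linB} then shows that $\zeta$ is divergence-free, and the divergence of \eqref{linB} gives $\Box\zeta=0$.

The following observation will be used repeatedly.
\begin{quote}
($*$) An algebraic curvature tensor $C$ with $k_{[\lambda}C_{\mu\nu]\rho\sigma}=0$ vanishes if it has negative weight. It also vanishes if it has weight zero and is tracefree.
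\end{quote}
To see this, note that by pair symmetry $C\in(k\wedge T_P)\otimes(k\wedge T_P)$. This space has weights $0,1,2$. Its part of weight zero is spanned by $(k\wedge l)\otimes(k\wedge l)$, which is not tracefree.

Now let $X$ be a vector of weight $c\in\{-1,0,1\}$, and let $Z_b(X)$ be the contraction of $X$ with the outermost derivative index. This is the part of $\nabla_X\nabla^jR$ of weight $b+c$. In \eqref{split} with $S=\nabla^jR$, both $S$ and $D_XS$ have weight zero. The weights in $\Gamma_X$ are at most 1, and its part of weight 1 is $k\wedge w(X)$ for a linear map $w:T_P\to V^\perp$. Therefore
\begin{equation}\label{ZX}
Z_b(X)=\begin{cases}0,& b+c\geq2,\\ (k\wedge w(X))\cdot\nabla^jR,& b+c=1.\end{cases}
\end{equation}
Next apply \eqref{split} to $S=\cR_{j-1}$. Since $\nabla\cR_{j-1}$ is boost invariant, the left side has weight $c$. For $c\leq0$ the part of weight 1 gives $k\wedge w(X)\in\h_{j-1}$. As $\h_{j-1}$ preserves $V_{j-1}$, which contains $l$,
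\begin{equation}\label{wX}
w(X)\in L:=V_{j-1}\cap V^\perp\qquad(c\leq0).
\end{equation}

By \eqref{ZX}, $Z_b=0$ for $b\geq3$. Write $u=g(k,x)$.

Consider $b=2$. In case (a) $L=0$, so \eqref{ZX} and \eqref{wX} give $Z_2=0$. In case (b) one still has $Z_2(X)=0$ for $X\in k^\perp$. So $\zeta=u^{j+1}C$, where $C$ is constant, tracefree and of weight $1-j\leq0$. Then \eqref{linB} and ($*$) give $C=0$.

Finally consider $b=1$. In case (a), $Z_1(X)=0$ for $X\in k^\perp$. So $\zeta=u^{j+1}C$ with $C$ of weight $-j<0$, and again $C=0$. In case (b) $\dim L=1$, so there is a unit vector $e\in\Pi^\perp$ such that $Z_1(X)=0$ whenever $X$ is orthogonal to both $k$ and $e$. Thus $\zeta$ depends only on $u$ and $y=g(e,x)$. The equation $\Box\zeta=0$ becomes $\partial_y^2\zeta=0$, whence
\[
\zeta=u^jy\,C'+u^{j+1}C ,
\]
with $C'$ and $C$ tracefree and of weights $1-j$ and $-j$. The coefficient of $u^{j-1}y$ in \eqref{linB} gives $k_{[\lambda}C'_{\mu\nu]\rho\sigma}=0$, so $C'=0$ by ($*$). Then $C=0$ as before.
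\end{proof}

\subsection{The Killing vectors}

At points where all the ranks in Cartan's method are constant, invariance to every order is known to give isometries. The next argument removes the need for those rank conditions.

\begin{lemma}\label{lem:kill}
Suppose that $V$ is smooth and $V_i=V$ for all $i\geq j$. Then each point has a neighbourhood $W$ with the following property. For all $Q\in W$, $v\in V_Q$ and $F\in\so(V_Q)$, there is a Killing vector $\xi$ on $W$ with $\xi=v$ and $\nabla\xi=\Gamma_v+F$ at $Q$. In particular the spacetime is LBS.
\end{lemma}

\begin{proof}
Here `invariant' and `equivariant' refer to $\so(V)$, while $v$ and $F$ denote sections of $V$ and $\so(V)$.

The first step is to show that
\begin{equation}\label{Dv}
\Gamma\ \text{is invariant},\qquad D_v\Gamma=0,\qquad D_v\cR_i=0\ \text{ for all }i.
\end{equation}
By complete reducibility each tensor space $\mathbb T$ is the direct sum of its invariants and $\so(V)\cdot\mathbb T$, and $D$ preserves this splitting. The tensor $D_X\cR_i$ lies in the first summand. The tensor $\Gamma_X\cdot\cR_i$ lies in the second, because $V\wedge V^\perp=[\so(V),V\wedge V^\perp]$. Since $\nabla\cR_i$ is invariant, $D\cR_i$ and $\Gamma\cdot\cR_i$ are separately invariant. The former gives $D_{FX}\cR_i=F\cdot D_X\cR_i=0$, so $D_v\cR_i=0$ for all $i$. In particular $D_v\nabla\cR_j=0$, whose second summand is $(D_v\Gamma)\cdot\cR_j=0$. The map $G\mapsto G\cdot\cR_j$ is equivariant and, by Lemma \ref{lem:alg}, injective on $V\wedge V^\perp$. This proves \eqref{Dv}.

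Killing vectors correspond to the parallel sections $s=(\xi,G)$ of $TM\oplus\so(TM)$ for Kostant's connection
\[
\hn_X(\xi,G)=\bigl(\nabla_X\xi-GX,\ \nabla_XG-R(X,\xi)\bigr).
\]
Put $\cL_sS=\nabla_\xi S-G\cdot S$. The Bianchi and Ricci identities give
\begin{align}
([\hn_X,\hn_Y]-\hn_{[X,Y]})s&=\bigl(0,(\cL_sR)(X,Y)\bigr),\label{curvK}\\
\nabla_X(\cL_sS)&=\cL_{\hn_Xs}S+(\cL_s\nabla S)(X).\label{diffL}
\end{align}
At each point let $\cN$ be the space of all $s$ with $\cL_s\nabla^iR=0$ for every $i$. By \eqref{diffL}, $\hn_X$ preserves the set of smooth sections with values in $\cN$. By \eqref{curvK}, the curvature of $\hn$ annihilates them.

Let $\cM_0$ be the subbundle spanned by the $\sigma(v)=(v,\Gamma_v)$ and the $(0,F)$. By \eqref{Dv}, $\cM_0\subset\cN$. Moreover
\begin{equation}\label{quot}
\so(V)\cdot\cN\subset\cM_0 .
\end{equation}
Indeed, if $s=(\xi,G)\in\cN$ then $F\cdot s\in\cN$. So $F\cdot s-\sigma(F\xi)=(0,[F,G]-\Gamma_{F\xi})$ lies in $\cN$. Its second entry belongs to $\h_j$ and has no part in $\so(V^\perp)$, so it belongs to $\so(V)$.

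Invariance of $\Gamma$ means $[F,\Gamma_X]=\Gamma_{FX}$. Using this one finds
\[
\hn_X(0,F)=(0,D_XF)-\sigma(FX),\qquad \hn_X\sigma(v)=\sigma(D_Xv)+\Theta(X,v),
\]
where
\[
\Theta(X,v)=\bigl(\Gamma_Xv-\Gamma_vX,\ (D_X\Gamma)_v+[\Gamma_X,\Gamma_v]-R(X,v)\bigr)\in\cN .
\]
For $X\in V^\perp$ the map $v\mapsto\Theta(X,v)$ is equivariant. Since $V=\so(V)\cdot V$, its values lie in $\cM_0$ by \eqref{quot}. On $V\times V$, \eqref{Dv} shows that $\Theta$ is antisymmetric and equivariant. If $\dim V\geq3$ then $\Lambda^2V=\so(V)\cdot\Lambda^2V$, so these values also lie in $\cM_0$. In that case let $\cM$ be the module of sections of $\cM_0$; it is preserved by $\hn$.

If $\dim V=2$, take a local null frame $k,l$ of $V$ with $g(k,l)=-1$. Let $\cM$ be generated over the smooth functions by the sections of $\cM_0$ and $s_0=\Theta(k,l)$. Derivatives of sections of $\cM_0$ lie in $\cM$, so only $s_0$ remains to be considered. The bivector $k\wedge l$ is invariant and $D$-parallel, so $s_0$ is invariant and $D_vs_0=0$. Hence $v\mapsto\hn_vs_0$ is equivariant and has values in $\cM_0$. For $X\in V^\perp$, \eqref{curvK} gives
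\[
\hn_X\hn_k\sigma(l)=\hn_k\hn_X\sigma(l)+\hn_{[X,k]}\sigma(l)\in\cM ,
\]
because $\hn_X\sigma(l)$ is a section of $\cM_0$. As $s_0=\hn_k\sigma(l)-\sigma(D_kl)$, it follows that $\hn_Xs_0\in\cM$.

In both cases, on a small coordinate ball $W$, $\cM$ has finitely many generators $s_a$, with values in $\cN$, such that $\hn s_a=\omega_a{}^b s_b$ for smooth one-forms $\omega_a{}^b$. Transport $(v,\Gamma_v+F)$ parallelly along the coordinate rays from $Q$. This amounts to solving a linear ordinary differential equation for the coefficients of the $s_a$, so the result is a smooth section $s\in\cM$. Let $\rho$ be the radial vector field centred at $Q$. From $\hn_\rho s=0$, $[\rho,\partial_\mu]=-\partial_\mu$ and \eqref{curvK} one has $\hn_\rho\hn_\mu s=-\hn_\mu s$. Along the ray $Q+\tau x$, the section $\tau\hn_\mu s$ is therefore parallel, and it vanishes at $\tau=0$. Thus $\hn s=0$.
\end{proof}

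If $d=n$, the curvature is constant by Schur's theorem and the spacetime is LBS. Otherwise, assume \A{d-1}. The $d$ integers $d_0\geq\dots\geq d_{d-1}$ lie between 2 and $d$, so two consecutive ones are equal. Lemmas \ref{lem:stop}(a) and \ref{lem:kill} now give the following.

\begin{theorem}\label{thm:d}
Suppose that the planes of the boosts preserving the Riemann tensor span a space of dimension $d$. Then \A{d-1} holds if and only if the spacetime is LBS. In that case every element of $\so(V_{d-1})$ generates a local isotropy, and there are at least $d_{d-1}(d_{d-1}+1)/2\geq3$ independent local Killing vectors.
\end{theorem}

\section{Conformally flat spacetimes with local boost invariance}
\label{sec:cf}

By Theorem \ref{thm:d}, \A{n-2} always suffices, and \A{n-3} suffices unless $d=n-1$. That case is examined first. It also supplies the examples needed for every $d$.

\subsection{Ricci tensors of Segre type $[1(1\dots1,1)]$}
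\label{ssec:segre}

Let $d=n-1\geq3$, let $e$ be a unit normal to $V_0$, and let $v,v',v''\in V_0$. Invariance under $\so(V_0)$ makes the restriction of $R$ to $V_0$ a constant curvature tensor, and makes $R(e,v,e,v')$ proportional to $g(v,v')$. It also forces $R(e,v,v',v'')=0$, apart from a multiple of the volume form when $d=3$, which the cyclic identity excludes. So the Weyl tensor vanishes, and the Schouten tensor is
\[
S=ag+b\,e\otimes e,\qquad b\neq0 .
\]
The Bianchi identities say that $\nabla S$ is totally symmetric, which gives
\[
v(a)=0,\qquad b\,\nabla_ve=e(a)\,v,\qquad v(b)=b\,g(\nabla_ee,v).
\]
If $e$ is geodesic, these show that $\nabla S$ is built from scalars, $g$ and $e$. Then $V_1=V_0$, and the spacetime is LBS by Lemmas \ref{lem:stop} and \ref{lem:kill}. So order $n-2$ can be required only if $e$ is not geodesic.

For $n=4$ one can also see directly why \A{3} is unnecessary. In the Newman--Penrose notation of \citet[Section 3.4, case (b)]{Mac21b}, it is used only to obtain $D\pi=\Delta\tau=0$. At that stage it has been shown from \A{2} that $\tau+\bar\pi$ is imaginary and that
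\[
D\Phi_{11'}=\Delta\Phi_{11'}=0,\qquad D\tau=\Delta\pi=0,\qquad(\delta-\bar\delta)\Phi_{11'}\neq0 .
\]
The commutator $[\Delta,D]$ applied to $\Phi_{11'}$ gives $(\tau+\bar\pi)(\delta-\bar\delta)\Phi_{11'}=0$. Hence $\pi=-\bar\tau$, and the two missing equations follow.

\subsection{Examples requiring the full number of derivatives}
\label{ssec:ex}

Fix $d$ with $2\leq d\leq n-1$. Let $E_0,\dots,E_d$ be an orthonormal basis of $(d+1)$-dimensional Minkowski space, with $E_d$ timelike. Let $h$ be the metric of the de Sitter space $\mathcal S=\{x:\langle x,x\rangle=1\}$. Consider
\begin{equation}\label{ex}
g=h+N^2dt^2+\sum_{a=1}^{n-d-1}(dy^a)^2,\qquad N=1+\langle f(t),x\rangle,\qquad f(t)=\sum_{i=0}^d\frac{t^i}{i!}E_i ,
\end{equation}
in the region $N>1$. For $d=n-1$ this is a tachyonic analogue of the generalized interior Schwarzschild solutions of \citet{Ste67}.

Put $e=N^{-1}\partial_t$ and $\phi_i=\langle f^{(i)}(t),x\rangle$, and let $a_i=f^{(i)}-\phi_ix$ be the part of $f^{(i)}$ tangent to $\mathcal S$. With $X^h$ the part of $X$ tangent to $\mathcal S$, one has
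\begin{equation}\label{exder}
\begin{aligned}
\nabla\phi_i&=a_i+N^{-1}\phi_{i+1}e,\\
\nabla_Xe&=-N^{-1}g(e,X)\,a_0,\\
\nabla_Xa_i&=-\phi_iX^h+N^{-1}g(e,X)\bigl(a_{i+1}+g(a_0,a_i)e\bigr).
\end{aligned}
\end{equation}
The copies of $\mathcal S$ are totally geodesic with curvature 1, and $R(X,e)e=(1-N^{-1})X$ for $X\in T\mathcal S$. So $R$ is built from $N^{-1}$, $e$ and the parallel tensor $h+e\otimes e$. The Ricci eigenvalues on $T\mathcal S$, on $e$ and on the flat factor are
\[
d-N^{-1},\qquad d-dN^{-1},\qquad 0 .
\]
These are distinct, so $V_0=T\mathcal S$ has dimension $d$. If there is a flat factor, the Weyl tensor is nonzero. For otherwise the vanishing curvature of the planes containing $\partial/\partial y^1$ would force the first two eigenvalues to agree.

By induction using \eqref{exder}, $\nabla^jR$ is formed by products and contractions from $h+e\otimes e$, the scalars $N^{-1},\phi_0,\dots,\phi_j$ and the vectors $e,a_0,\dots,a_{j-1}$. At $t=0$, $x=E_{d-1}$ one has $a_i=E_i$ for $i\leq d-2$. There $N=1$ and $\nabla N\neq0$, so there is a nearby open set on which $N>1$ and $a_0,\dots,a_{d-3}$ span a spacelike space of dimension $d-2$. Its orthogonal complement in $T\mathcal S$ is a timelike plane, whose boost annihilates $\cR_{d-2}$. After shrinking the open set to make the dimensions of the $\h_j$ constant, \A{d-2} holds.

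On the other hand, a Killing vector preserves the Ricci eigenvalues and eigenspaces, and hence $N$ and $e$. It therefore preserves $\phi_0=N-1$ and all the $\phi_{i+1}=Ne(\phi_i)$. At a zero of the Killing vector, its derivative annihilates $e$ and each $\nabla\phi_i$, and so each $a_i$. The vectors $f,f',\dots,f^{(d)}$ form a basis for every $t$, so the $a_i$ span $T\mathcal S$. The derivative thus fixes a timelike vector and is not a boost. This proves that Theorem \ref{thm:d} is optimal.

\begin{theorem}\label{thm:sharp}
For every $n\geq4$ and $2\leq d\leq n-1$ there is an analytic spacetime with $d_0=d$ which satisfies \A{d-2} and has no boost isotropy at any point. It is conformally flat if $d=n-1$, and has nonzero Weyl tensor otherwise.
\end{theorem}

\section{Einstein spacetimes with local boost invariance}
\label{sec:ein}

\subsection{A sufficient order}

An Einstein spacetime cannot have $d=n-1$, by Section \ref{ssec:segre}. So $d\leq n-2$ unless the curvature is constant. Suppose that \A{m} holds and the spacetime is not LBS. By Lemmas \ref{lem:stop} and \ref{lem:kill}, $d_j\leq d_{j-1}-2$ for $1\leq j\leq m$. Hence $2\leq d_m\leq n-2-2m$, that is, $m\leq\fl-2$. This gives the following.

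\begin{theorem}\label{thm:ein}
An Einstein spacetime satisfying \A{m} with $m=\fl-1$ is LBS.
\end{theorem}

\subsection{Vacuum examples}
\label{ssec:vac}

It will now be shown that the coefficient of $n$ in Theorem \ref{thm:ein} is correct. The examples have $n-2$ commuting Killing vectors. They are modelled on the semi-flat metrics of \citet{GSVY90}, and use the familiar reduction of harmonic map equations to a Toda chain, which is here made to end on a null vector.

Let $\eta$ be the Minkowski metric on $\mathbb R^{n-2}$. On a surface with coordinates $x^\alpha=(s,t)$, take real matrix-valued one-forms $K_\alpha dx^\alpha$ and $\Omega_\alpha dx^\alpha$, with $K_\alpha$ symmetric and tracefree and $\Omega_\alpha$ antisymmetric with respect to $\eta$. Suppose that $\partial_\alpha M=(K_\alpha+\Omega_\alpha)M$ has an invertible solution, and set
\begin{equation}\label{vac}
g=e^{2\psi}(ds^2+dt^2)+\eta(M\,dy,M\,dy).
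\end{equation}
Identify a constant vector $c$ with the vector field $(M^{-1}c)^a\partial/\partial y^a$. The surfaces of constant $y$ are totally geodesic, with Gaussian curvature $\kappa$ say, and
\begin{equation}\label{vaccon}
\nabla_\alpha c=-\Omega_\alpha c,\qquad \nabla_c\partial_\alpha=K_\alpha c,\qquad \nabla_cc'=-\eta(K^\alpha c,c')\partial_\alpha .
\end{equation}
Let $K_{\beta;\alpha}$ be the covariant derivative of $K_\beta$ on the surface, minus $[\Omega_\alpha,K_\beta]$. The curvature is determined by $\kappa$ and
\begin{equation}\label{vaccurv}
\begin{aligned}
R(\partial_\alpha,c)\partial_\beta&=(K_{\beta;\alpha}+K_\beta K_\alpha)c,\\
R(c,c')c''&=\eta(K^\alpha c,c'')K_\alpha c'-\eta(K^\alpha c',c'')K_\alpha c .
\end{aligned}
\end{equation}
The vacuum equations are therefore $K^\alpha{}_{;\alpha}=0$ and $\kappa g_{\alpha\beta}=\tr(K_\alpha K_\beta)$. Put $z=s+it$, $K=K_z$ and $\Omega=\Omega_z$. The vacuum equations, and the integrability condition for $M$, follow from
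\begin{gather}
\partial_{\bar z}K=[\bar\Omega,K],\qquad \tr K^2=0,\qquad 2\partial_z\partial_{\bar z}\psi=-\tr(K\bar K),\label{H1}\\
\partial_{\bar z}\Omega-\partial_z\bar\Omega+[\Omega,\bar\Omega]+[K,\bar K]=0 .\label{H2}
\end{gather}

Let $n\geq8$ and $r=\fl-2$. In $\mathbb R^{n-2}$ choose a timelike plane with null basis $k,l$. Orthogonal to it choose complex vectors $\ep_1,\dots,\ep_r$ with $\eta(\ep_i,\ep_j)=0$ and $\eta(\ep_i,\bar\ep_j)=\delta_{ij}$. Put $\ep_{r+1}=k$, and for $1\leq i\leq r$ let
\[
H_i=\ep_i\wedge\bar\ep_i=-\bar H_i,\qquad X_i=\ep_{i+1}\wedge\bar\ep_i .
\]
Then $[H_j,X_i]=(\delta_{j,i+1}-\delta_{ji})X_i$ and $[X_i,\bar X_i]=H_i-H_{i+1}$ for $i<r$, the first formula holding also for $i=r$. All the other $[X_i,\bar X_j]$ vanish. For real functions $u_1(s),\dots,u_r(s)$, and with $u_{r+1}=0$, define $p=e^{-2u_1}$, $q_i=e^{u_i-u_{i+1}}$ and
\[
K=p\,\ep_1\otimes\ep_1,\qquad \Omega=\sum_{i=1}^r\bigl(\tfrac12u_i'H_i+q_iX_i\bigr),\qquad \psi=\sum_{i=1}^ru_i .
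\]
Since $\bar\Omega\ep_1=-\frac12u_1'\ep_1$ and $\ep_1$ is null, the first two equations of \eqref{H1} hold. The terms in $X_i$ and $\bar X_i$ in \eqref{H2} cancel because $q_i'=(u_i'-u_{i+1}')q_i$. As $[K,\bar K]=p^2H_1$, what remains of \eqref{H2} is
\begin{equation}\label{toda}
u_i''=2(\beta_{i-1}-\beta_i),\qquad \beta_0=-p^2,\quad \beta_i=q_i^2\ \ (1\leq i<r),\quad\beta_r=0 .
\end{equation}
Summing gives $\psi''=-2p^2$, which is the last equation of \eqref{H1}. So every local solution of the ordinary differential equations \eqref{toda} yields a vacuum metric \eqref{vac}, with $\kappa\neq0$.

Let $S_i$ be the complex span of $\partial_s,\partial_t,\ep_1,\dots,\ep_i$ and their conjugates, with $S_i=S_{r+1}$ for $i>r+1$. By \eqref{vaccurv}, $R$ is a tensor over $S_2$ whose components depend only on $s$. By \eqref{vaccon}, the covariant derivative of such a tensor over $S_i$ is such a tensor over $S_{i+1}$. Hence $\nabla^jR$ is a tensor over $S_{j+2}$. The boost in the $(k,l)$ plane vanishes on $S_r$, so it annihilates $\cR_{r-2}$.

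To exclude LBS, let $\Sigma$ be the span at each point of the images of all the endomorphisms $(\nabla^jR)(\dots;X,Y)$, $j\geq0$. Restrict to an open set on which the rank of $\Sigma$, and the dimensions of $\h_0,\dots,\h_{r-2}$, are constant. There $\Sigma$ is parallel, since the derivatives of its spanning fields again lie in it. It contains $\partial_s$ and $\partial_t$ because $\kappa\neq0$. The equations
\[
\nabla_{\bar\ep_1}\partial_z=p\,\ep_1,\qquad \nabla_z\ep_i=-\tfrac12u_i'\ep_i-q_i\ep_{i+1}
\]
then put each $\ep_i$ in its complexification, and finally give $k\in\Sigma$.

All the $\nabla^jR$ are tensors over $S_{r+1}$, and so over $k^\perp$. Thus $k\in\Sigma\subset k^\perp$, and $k$ spans the only null direction in $\Sigma$. A boost annihilating every $\nabla^jR$ at a point would preserve $\Sigma$, so $k$ would be one of its null eigenvectors, of weight 1 say. If $\Pi$ is the plane of this boost, then $k^\perp=\langle k\rangle\oplus\Pi^\perp$, and a tensor of weight zero over $k^\perp$ is a tensor over $\Pi^\perp$. That would give $\Sigma\subset\Pi^\perp$, contradicting $k\in\Sigma$. The following has thus been shown.

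\begin{theorem}\label{thm:vac}
For every $n\geq8$ there is a vacuum spacetime which satisfies \A{m} with $m=\fl-4$, but is not of type $\mathrm D^k$ at any point, and so has no boost isotropy.
\end{theorem}

In particular, for $n\geq10$ the type D property of $R$ and $\nabla R$ in a common frame does not by itself imply type D$^k$, even in vacuum.

\section{Conclusion}

Theorems \ref{thm:d}--\ref{thm:vac} and Section \ref{ssec:segre} combine to sharpen the final theorem of \citet{Mac21b} and extend it to all dimensions. With the regularity convention of the Introduction, the result is as follows.

\begin{theorem}
A spacetime of dimension $n\geq4$ is locally boost symmetric if and only if its curvature and the first $n-2$ derivatives of its curvature are locally boost invariant. The first $n-3$ derivatives suffice unless the spacetime is conformally flat, with a Ricci tensor of Segre type $[1(1\dots1,1)]$ whose distinguished eigenvector is not geodesic. Neither number can be reduced, for any $n$. For Einstein spacetimes, and also for vacuum spacetimes, the least sufficient number lies between $\fl-3$ and $\fl-1$.
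\end{theorem}

The exact value in the Einstein and vacuum cases is left open.

\end{document}
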